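\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{A Short Proof of the Szemer\'edi--Trotter Theorem for Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalia, Sharir, Solomon and Yang determined, up to a factor depending only on $d$, the largest
number of complete flags that can be formed from given numbers of points, lines, \ldots,
hyperplanes in $\R^d$ or $\C^d$. We give a short proof of their theorem. Once all but the last
three members of a flag are fixed, an elementary inequality for three consecutive dimensions
applies. Summing it over the fixed members gives a three-term recurrence, and the theorem then
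follows from the planar incidence bound.
\end{abstract}

\section{Introduction}\label{Intro}

Given finite sets $P$ of points and $L$ of lines, write $I(P,L)$ for the number of pairs
$(p,\ell)\in P\times L$ with $p\in\ell$. Szemer\'edi and Trotter found how large this number can
be in the real plane.

\begin{theorem}[Szemer\'edi and Trotter~\cite{SzT}]\label{ST}
Any $m$ points and $n$ lines in $\R^2$ have $O(m^{2/3}n^{2/3}+m+n)$ incidences. For all positive
integers $m$ and $n$, this order of magnitude is attained.
\end{theorem}

\noindent
For the grid examples behind the second assertion, see Elekes~\cite{El}. The upper bound was
later carried over to the complex plane.

\begin{theorem}[T\'oth~\cite{T} and Zahl~\cite{Z}]\label{TZ}
Any $m$ points and $n$ lines in $\C^2$ have $O(m^{2/3}n^{2/3}+m+n)$ incidences.
\end{theorem}

In higher dimensions, the role of an incident pair is played by a flag. Let $K$ be $\R$ or $\C$.
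For $0\le i\le d-1$, let $S_i$ be a finite set of $i$-flats (affine subspaces of dimension $i$) in
$K^d$. A \emph{complete flag} is a chain $f_0\subset f_1\subset\cdots\subset f_{d-1}$ with
$f_i\in S_i$, and $I(S_0,\ldots,S_{d-1})$ is the number of such chains. The purpose of this note
is to give a simple proof of the following result.

\begin{theorem}[Kalia, Sharir, Solomon and Yang~\cite{KSSY}]\label{Flags}
With an implied constant that depends only on $d$,
\begin{equation}\label{eq:flags}
I(S_0,\ldots,S_{d-1})=O\left(\sum_{(a_0,\ldots,a_{d-1})}\ \prod_{i=0}^{d-1}|S_i|^{a_i}\right).
\end{equation}
The sum runs over the tuples in $\{0,2/3,1\}^d$ in which
\begin{itemize}
\item[(i)] any three consecutive entries include a $0$;
\item[(ii)] all neighbors of an entry $1$ are $0$;
\item[(iii)] each entry $2/3$ has a neighbor equal to $2/3$;
\item[(iv)] each entry $0$ has a nonzero neighbor.
\end{itemize}
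For any prescribed positive sizes $|S_0|,\ldots,|S_{d-1}|$, the bound is attained up to a factor
depending only on $d$.
\end{theorem}

The argument in~\cite{KSSY} first treats $d=3$ as a warm-up, using the Cauchy--Schwarz inequality.
It then starts afresh for general $d$. It cuts each flag at an intermediate flat, counts pairs of
prefixes and pairs of suffixes, and sorts these pairs by where they diverge. This produces a
double sum of products of partial flag counts and their square roots, which must be estimated
further.

Our observation is that this second argument is unnecessary: the three-dimensional one, applied
with the lower part of the flag held fixed, already suffices. Writing $I_k=I(S_0,\ldots,S_k)$ for
the number of chains $f_0\subset\cdots\subset f_k$, and $I_{-1}=1$, we obtain in this way
\begin{equation}\label{eq:rec}
I_k\ \le\ I_{k-1}+I_{k-2}\,|S_k|+I_{k-3}\,I(S_{k-1},S_k)\qquad(2\le k\le d-1),
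\end{equation}
where $I(S_{k-1},S_k)$ counts the containments between $S_{k-1}$ and $S_k$. For instance, when
$d=4$ the last step of this recurrence is
$$
I(S_0,S_1,S_2,S_3)\le I(S_0,S_1,S_2)+I(S_0,S_1)\,|S_3|+|S_0|\,I(S_2,S_3).
$$
Each term omits one of the last three dimensions, which explains condition~(i).

Section~\ref{General} contains the whole proof. As in~\cite{KSSY}, the only results taken for
granted are Theorems~\ref{ST} and~\ref{TZ}. The reduction to the plane (Lemma~\ref{Two}), the pair
counting in Lemma~\ref{Three}, and the lower bound construction all follow ideas of~\cite{KSSY},
and are proved here in the forms we need. The new step is the recurrence~(\ref{eq:rec}).
(Recurrences in the length of a chain have also been used for chains of prescribed distances, by
Palsson, Senger and Sheffer~\cite{PSS}.) In Section~\ref{Other} we compare the two proofs, and
point out a faulty estimate in the earlier one, which ours avoids. All our comments on the proof
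in~\cite{KSSY} refer to its arXiv text. We have not been able to consult the journal version, or
the account of the theorem in Yang's thesis~\cite{Y}.

\section{Counting Flags Three Dimensions at a Time}\label{General}

We use the notation $I(\cdot,\ldots,\cdot)$ for any list of finite sets of flats of consecutive
dimensions; it counts the chains with one member from each set. We first deal with two dimensions,
then with three, and then with the general case.

\begin{lemma}\label{Two}
Let $A$ be a finite set of $i$-flats and $B$ a finite set of $(i+1)$-flats in $K^d$, where
$0\le i\le d-2$. Then
$$
I(A,B)=O\left(|A|^{2/3}|B|^{2/3}+|A|+|B|\right).
$$
\end{lemma}

\begin{proof}
For $d=2$ this is Theorem~\ref{ST} or~\ref{TZ}. For $d\ge3$ it suffices to move the configuration
to $K^{d-1}$, keeping the flats distinct and preserving containments.

If $i\ge1$, intersect the flats with a hyperplane $H$ that is parallel to none of them and contains
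no nonempty intersection of two of them. Every flat loses exactly one dimension. If two distinct
$r$-flats $f,g$ had the same section, this $(r-1)$-flat would be all of $f\cap g$, contrary to the
choice of $H$.

If $i=0$, project along a direction that is parallel to no line of $B$, no line through two points
of $A$, and no plane containing two lines of $B$. Then lines map to lines, and distinct points or
lines have distinct images.

Both choices exclude only finitely many proper linear subspaces of the possible parameters, so they
can be made over the infinite field $K$.
\end{proof}

In the next lemma, the reader may think of points, lines and planes.

\begin{lemma}\label{Three}
Let $P$, $L$, $S$ be finite sets of flats of dimensions $i$, $i+1$, $i+2$, respectively. Then
$$
I(P,L,S)\le I(P,L)+|P|\,|S|+I(L,S).
$$
\end{lemma}

\begin{proof}
Suppose that $\ell\in L$ contains $p_\ell$ members of $P$ and lies in $s_\ell$ members of $S$. We
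may discard every $\ell$ with $p_\ell s_\ell=0$. Two distinct members of $P$ lie in at most one
common $\ell$, which must be their affine span. Two distinct members of $S$ contain at most one
common $\ell$, which must be their intersection. Counting ordered pairs gives
$$
\sum_\ell(p_\ell-1)^2\le\sum_\ell p_\ell(p_\ell-1)\le|P|^2,
\qquad\text{and likewise}\qquad
\sum_\ell(s_\ell-1)^2\le|S|^2 .
$$
Hence $\sum_\ell(p_\ell-1)(s_\ell-1)\le|P||S|$, by the Cauchy--Schwarz inequality. Now sum the
inequality $p_\ell s_\ell\le p_\ell+(p_\ell-1)(s_\ell-1)+s_\ell$ over $\ell$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Flags}]
Let $2\le k\le d-1$. Fix one of the $I_{k-3}$ chains $\ff=(f_0,\ldots,f_{k-3})$, and let $P_\ff$
consist of the flats of $S_{k-2}$ that contain $f_{k-3}$. (For $k=2$, the chain is empty and
$P_\ff=S_0$.) By Lemma~\ref{Three},
$$
I(P_\ff,S_{k-1},S_k)\le I(P_\ff,S_{k-1})+|P_\ff|\,|S_k|+I(S_{k-1},S_k).
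$$
The numbers $|P_\ff|$, $I(P_\ff,S_{k-1})$ and $I(P_\ff,S_{k-1},S_k)$ count the extensions of $\ff$
by one, two and three flats. Their sums over $\ff$ are therefore $I_{k-2}$, $I_{k-1}$ and $I_k$, and
summing the inequality proves~(\ref{eq:rec}).

It remains to read off the exponents. Put $n_i=|S_i|$. We may assume that all $n_i\ge1$, since
otherwise there are no flags. Let $M_k$ be the largest monomial $\prod_{i=0}^k n_i^{a_i}$ over the
tuples $(a_0,\ldots,a_k)\in\{0,2/3,1\}^{k+1}$ that satisfy (i)--(iii), and let $M_{-1}=1$. We show by
induction that $I_k=O(M_k)$. This is clear for $k\le0$, and follows from Lemma~\ref{Two} for $k=1$.
For $k\ge2$, the recurrence~(\ref{eq:rec}) and Lemma~\ref{Two} give
$$
I_k=O\left(M_{k-1}+M_{k-2}\,n_k+M_{k-3}\bigl(n_{k-1}^{2/3}n_k^{2/3}+n_{k-1}+n_k\bigr)\right).
$$
The five terms are the monomials of the tuples obtained by appending, respectively,
$$
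(0),\qquad(0,1),\qquad(0,\tfrac23,\tfrac23),\qquad(0,1,0),\qquad(0,0,1)
$$
to a shorter tuple satisfying (i)--(iii). Each of these endings satisfies (i)--(iii) and begins with
$0$, so the longer tuples satisfy (i)--(iii) as well. Thus each term is at most $M_k$, and the
induction is complete.

Finally, take a tuple that attains $M_{d-1}$. As long as it has a $0$ with no nonzero neighbor,
change one such $0$ to $1$. This preserves (i)--(iii) and does not decrease the monomial. We end with
a tuple that also satisfies~(iv), so $M_{d-1}$ is one of the terms in~(\ref{eq:flags}).
\end{proof}

\paragraph{Lower bounds.}
Let positive sizes $n_0,\ldots,n_{d-1}$ be given. The sum in~(\ref{eq:flags}) has at most $3^d$
terms, so it suffices to construct $\Omega(\prod_i n_i^{a_i})$ flags for the tuple
$(a_0,\ldots,a_{d-1})$ that gives the largest term. By (i)--(iii), this tuple splits into blocks
$(0)$, $(1)$ and $(\frac23,\frac23)$, and of any two adjacent blocks at least one is $(0)$.

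Choose affinely independent points $v_0,\ldots,v_d\in K^d$, and put $\pi_i=\aff(v_0,\ldots,v_i)$ and
$\pi_{-1}=\emptyset$. Define the \emph{$i$-lift} of a flat $g\subseteq\aff(v_i,\ldots,v_d)$ to be
$\aff(\pi_{i-1}\cup g)$. By affine independence, it has dimension $i+\dim g$ and meets
$\aff(v_i,\ldots,v_d)$ exactly in $g$. So lifting is injective, and it clearly preserves
containments. For a block that starts at position $i$, proceed as follows.
\begin{itemize}
\item For the block $(0)$, let $S_i$ consist of $\pi_i$ and any $n_i-1$ other $i$-flats. Only $\pi_i$
will be used.
\item For the block $(1)$, let $S_i$ consist of the $i$-lifts of $n_i$ points on the line
$\aff(v_i,v_{i+1})$.
\item For the block $(\frac23,\frac23)$, take $n_i$ points and $n_{i+1}$ lines with
$\Omega(n_i^{2/3}n_{i+1}^{2/3})$ incidences in the plane $\aff(v_i,v_{i+1},v_{i+2})$. These exist by
Theorem~\ref{ST}; if $K=\C$, complexify the real example. Let $S_i$ and $S_{i+1}$ consist of their
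$i$-lifts.
\end{itemize}
The flats used for a block occupying positions $i,\ldots,j$ all contain $\pi_{i-1}$ and lie in
$\pi_{j+1}$. We may therefore choose $\pi_i$ in each block $(0)$, any flat in each block $(1)$, and
any incident pair in each block $(\frac23,\frac23)$, and the choices always form a complete flag.
This gives $\Omega(\prod_i n_i^{a_i})$ flags and completes the proof of Theorem~\ref{Flags}.\qed

\paragraph{Remark.}
Neither Lemma~\ref{Three} nor the recurrence~(\ref{eq:rec}) depends on the field. They yield a bound
in terms of the actual numbers of incidences, with no constant factor. Call
$\sigma\subseteq\{0,\ldots,d-1\}$ \emph{sparse} if it contains no three consecutive integers. Its
\emph{weight} $w(\sigma)$ is a product over its maximal runs of consecutive integers, in which a run
$\{i\}$ contributes $|S_i|$ and a run $\{i,i+1\}$ contributes $I(S_i,S_{i+1})$.

\begin{corollary}\label{Any}
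Over any field, $I(S_0,\ldots,S_{d-1})\le\sum_\sigma w(\sigma)$, where $\sigma$ ranges over the
sparse sets.
\end{corollary}

\begin{proof}
Let $W_k$ be the total weight of the sparse subsets of $\{0,\ldots,k\}$, so that $W_{-1}=1$. Clearly
$I_k\le W_k$ for $k\le1$. For $k\ge2$, sort these subsets by the largest of $k,k-1,k-2$ that they
omit. This shows that the $W_k$ satisfy~(\ref{eq:rec}) with equality, so $I_k\le W_k$ by induction.
\end{proof}

\section{Discussion}\label{Other}

\subsection{On the earlier recurrence}

To remove the square roots from its double sum, the arXiv text of~\cite{KSSY} uses the estimate
$$
I(S_i,\ldots,S_{\ell-2})\le I(S_{k+2},\ldots,S_{\ell-2})\qquad(k<i<\ell).
$$
Here $i$ is the dimension at which the flags are cut, and an empty range of indices contributes a
factor $1$. The estimate can fail when $k=i-1$, because $S_i$ is then missing from the right-hand
side. This affects the recurrence derived there, which for $d=4$ and $i=1$ bounds
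$I(S_0,S_1,S_2,S_3)$ by
$$
O\bigl(I(S_0,S_1)+I(S_1,S_2,S_3)+|S_0|\,I(S_2,S_3)+|S_0|\,|S_3|\bigr).
$$
Take a single plane in $\R^4$, together with $N$ points and $N$ lines in it that have
$\Theta(N^{4/3})$ incidences, and $N$ hyperplanes that contain it. There are $\Theta(N^{7/3})$ flags,
whereas the displayed expression is $O(N^2)$. The dual example does the same for $i=2$.

The statement of Theorem~\ref{Flags} is unaffected, as Section~\ref{General} shows. In our proof the
Cauchy--Schwarz inequality is applied only after the lower part of the flag has been fixed, so square
roots of partial flag counts never arise.

\subsection{Conclusion and further questions}

The passage from incidences to flags rests on one geometric fact: two distinct $i$-flats lie in at
most one common $(i+1)$-flat and contain at most one common $(i-1)$-flat. Consequently,
Corollary~\ref{Any} holds for the paths that visit the layers $S_0,\ldots,S_{d-1}$ of any layered
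graph in order, provided that the bipartite graph between each two consecutive layers has no
$4$-cycle. It would be interesting to know for which of the generalized flag varieties discussed
in~\cite{KSSY} this leads to tight bounds.

\begin{thebibliography}{9}

\bibitem{El}
G.~Elekes,
Sums versus products in number theory, algebra and Erd\H{o}s geometry,
in \emph{Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002, 241--290.

\bibitem{KSSY}
S.~Kalia, M.~Sharir, N.~Solomon and B.~Yang,
Generalizations of the Szemer\'edi--Trotter theorem,
arXiv:1408.5915. Journal version: \emph{Discrete Comput. Geom.} 55 (2016).

\bibitem{PSS}
E.~A.~Palsson, S.~Senger and A.~Sheffer,
On the number of discrete chains,
arXiv:1902.08259.

\bibitem{SzT}
E.~Szemer\'edi and W.~T.~Trotter,
Extremal problems in discrete geometry,
\emph{Combinatorica} 3 (1983), 381--392.

\bibitem{T}
C.~D.~T\'oth,
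The Szemer\'edi--Trotter theorem in the complex plane,
\emph{Combinatorica} 35 (2015), 95--126.

\bibitem{Y}
B.~Yang,
\emph{Polynomial Partitioning and Incidence Problems in Higher Dimensions},
Ph.D. thesis, Massachusetts Institute of Technology, 2017.

\bibitem{Z}
J.~Zahl,
A Szemer\'edi--Trotter type theorem in $\R^4$,
\emph{Discrete Comput. Geom.} 54 (2015), 513--572.

\end{thebibliography}

\end{document}
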